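\documentclass[11pt]{scrartcl}
\usepackage{tikz}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Star 6-Edge-Colorings of Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em star edge-coloring} of a graph is a proper edge-coloring in which no path or cycle with four edges is bicolored. Dvo\v{r}\'ak, Mohar and \v{S}\'amal showed that seven colors suffice for every subcubic graph, and conjectured that six do. We prove their conjecture, with parallel edges allowed. The bound is attained by $K_{3,3}$.

\paragraph{Keywords:} graph, edge-coloring, star chromatic index, cubic graph, 2-factor.
\end{abstract}

\section{Introduction}

In a proper edge-coloring, two color classes together form paths and even cycles. The coloring is a {\em star edge-coloring} if each of these paths and cycles has at most three edges. The least number of colors in such a coloring of $G$ is the {\em star chromatic index} $\chi'_s(G)$. It was introduced by Liu and Deng~\cite{LD}; see~\cite{LS} for a survey.

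Dvo\v{r}\'ak, Mohar and \v{S}\'amal~\cite{DMS} proved that $\chi'_s(G)\le 7$ for every subcubic graph $G$ and that $\chi'_s(K_{3,3})=6$. They conjectured that $\chi'_s(G)\le 6$ for every subcubic graph. This has been verified for outerplanar graphs~\cite{BLMSS}, for multigraphs of maximum average degree less than $5/2$~\cite{LSS} and for cubic Halin graphs~\cite{CGR}, among other classes. For the list version, Kerdjoudj, Kostochka and Raspaud~\cite{KKR} obtained the bound $8$, which Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak~\cite{LMS} lowered to $7$. To our knowledge, seven has remained the best general bound even without lists.

In this paper we prove the conjecture (Theorem~\ref{main}). We adapt two ideas used by Gastineau and Togni~\cite{GT} for $S$-packing colorings. The first, which they take from Cranston and Kim~\cite{CK}, is to build an ordering from a root edge and to color in reverse order, keeping enough freedom to finish at the root. The second is to set aside a part of the graph and to record its conflicts in a sparse auxiliary graph, in such a way that the remainder is easy to color.

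Here the part set aside is a perfect matching. This choice comes from~\cite{DMS}, where a matching given by a theorem of Kaiser and \v{S}krekovski~\cite{KS} receives four colors and the complementary 2-factor essentially three others. A matching is also colored first in~\cite{LMS}. With six colors, an edge of the 2-factor may be left with only two available colors, and this is not enough in general. Our new ingredient is to require different colors on certain matching edges that are four steps apart along a cycle. These constraints raise the average degree of the auxiliary graph to about six. We choose them cycle by cycle while the ordering is being built, so that a greedy coloring still succeeds.

Section 2 deals with short stretches of a cycle and Section 3 with whole cycles. In Section 4 we color graphs with a suitable 2-factor, and in Section 5 all subcubic graphs. Section 6 lists some open problems.

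\subsection{Notation}
Graphs are finite and loopless, and may have parallel edges. Colors are taken from $[6]=\{1,\ldots,6\}$. A proper edge-coloring is a star edge-coloring if and only if no trail with four edges is bicolored.

Until the end of Section 4, $G$ is a connected graph whose vertices have degree 3, except for at most one leaf, and $F$ is a 2-regular subgraph containing all vertices of degree 3. The other edges form a perfect matching $M$. A {\em chord} of a cycle $C$ of $F$ is an edge of $M$ with both ends on $C$.

Let $C=v_0v_1\ldots v_{n-1}$ be a cycle of $F$, with indices modulo $n$. The labeling may start anywhere and run in either direction. We write $m_i$ for the color of the edge of $M$ at $v_i$, and $c_i$ for the color of the edge $e_i=v_{i+1}v_{i+2}$ of $C$. The {\em list} of $e_i$ is
\[L_i=[6]\setminus\{m_i,m_{i+1},m_{i+2},m_{i+3}\},\]
so $|L_i|\ge2$. For $n\ge6$, let $I=\{i : v_iv_{i+4}\in M\}$.

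A coloring of $C$ and of the edges of $M$ meeting $C$ is {\em admissible} if it has the following properties:
\begin{enumerate}
\item[i)] distinct edges of $M$ at consecutive vertices of $C$ have different colors;
\item[ii)] its restriction to $C$ is a star edge-coloring;
\item[iii)] every edge of $C$ has a color from its list or is special.
\end{enumerate}
Here $e_{i+1}$ is {\em special} (see Figure~\ref{fspecial}) if $n\ge6$, $i\in I$ and
\[c_{i+1}=m_i\notin\{m_{i+1},m_{i+2},m_{i+3}\},\qquad c_{i+2}\in L_{i+2}\setminus\{c_{i-2},c_{i-1},c_i\}.\]

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.5]
\foreach \k in {0,...,6} \node[draw,circle,fill=white,inner sep=1.5pt] (a\k) at (\k,0) {};
\foreach \k/\l in {0/-1,1/0,2/1,3/2,4/3,5/4,6/5} \node at (\k,-0.25) {$v_{\l}$};
\draw (a0) -- node[above] {$c_{-2}$} (a1) -- node[above] {$c_{-1}$} (a2) -- node[above] {$c_0$} (a3);
\draw[ultra thick] (a3) -- node[above] {$t$} (a4);
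\draw (a4) -- node[above] {$c_2$} (a5) -- node[above] {$c_3$} (a6);
\draw[ultra thick] (a1) to[out=70,in=110,looseness=0.7] node[above] {$t$} (a5);
\end{tikzpicture}
\end{center}
\caption{\label{fspecial}The special edge $e_1$ repeats the color $t$ of the chord $v_0v_4$.}
\end{figure}

\begin{prop}\label{padm}
A coloring of $E(G)$ that is admissible on every cycle of $F$ is a star edge-coloring.
\end{prop}
\begin{proof}
The coloring is proper by ii) and iii). Suppose that a trail $T$ with four edges is bicolored. By ii), $T$ contains an edge $\mu\in M$. Hence it has consecutive edges $\mu,f,f'$, where $\mu$ and $f'$ have the same color. The edge $f$ lies on a cycle of $F$; say that $T$ passes from $\mu$ to $f$ at $v_k$. By i), $f'\notin M$, so $f'$ is $e_k$ or $e_{k-3}$. As $m_k\notin L_k\cup L_{k-3}$, the edge $f'$ is special, say $f'=e_{i+1}$. Since $c_{i+1}\ne m_{i+1}$, we get $k=i+4$, $\mu=v_iv_{i+4}$ and $f=e_{i+2}$. The fourth edge of $T$ has color $c_{i+2}$, and it is $e_{i-2}$, $e_{i-1}$, $e_i$ or the edge of $M$ at $v_{i+2}$. The definition of a special edge excludes all four.
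\end{proof}

\section{Coloring of blocks}
In this section $C$ is a cycle of $F$ of length $n\ge6$, and the colors $m_i$ are given and satisfy i).

The {\em block} $[i,j]$ consists of the edges $e_i,\ldots,e_j$. An {\em input} for it is a pair $(u,x)$ of colors with $x\in L_{i-1}$, which stand for $c_{i-2}$ and $c_{i-1}$. A coloring of the block is {\em valid} for this input if:
\begin{itemize}
\item consecutive colors among $c_{i-1},\ldots,c_j$ differ;
\item $c_i\in L_i$, $c_j\in L_j$, and every other edge of the block has a color from its list or is special;
\item no quadruple $(c_h,\ldots,c_{h+3})$ with $i-2\le h\le j-2$ is bicolored, whatever the color $c_{j+1}\in L_{j+1}$.
\end{itemize}
If $C$ is partitioned into blocks, each colored validly for the input supplied by the preceding one, then the coloring is admissible. Note that $c_h\ne c_{h+2}$ takes care of both quadruples containing $c_h$ and $c_{h+2}$.

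\subsection{Blocks colored from their lists}
The colorings of this subsection have no special edge and do not depend on $u$.

\begin{prop}\label{p23}
Suppose that $m_i\ne m_{i+4}$, and let $x\in L_{i-1}$.
\begin{enumerate}
\item[(a)] The block $[i,i+1]$ has a valid coloring. If $m_i\notin\{m_{i+1},m_{i+2},m_{i+3}\}$, we can take $c_{i+1}=m_i$. Otherwise we can take for $c_{i+1}$ any color of $L_{i+1}\setminus\{x\}$.
\item[(b)] The block $[i,i+2]$ has a valid coloring, unless $m_{i+2},\ldots,m_{i+5}$ are distinct and $\{m_{i+1},x\}=\{m_{i+4},m_{i+5}\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $i=1$.

(a) Any distinct colors $c_1\in L_1\setminus\{x\}$ and $c_2\in L_2\setminus\{x\}$ are valid. If $m_1\notin\{m_2,m_3,m_4\}$, then $m_1\in L_2\setminus(L_0\cup L_1)$, so we can take $c_2=m_1$. Otherwise $|L_1|\ge3$, so $c_1$ can be chosen after $c_2$.

(b) Any distinct representatives of $L_1\setminus\{x\}$, $L_2\setminus\{x\}$ and $L_3$ are valid. Since $m_1\ne m_5$, we have $L_1\cup L_2=[6]\setminus\{m_2,m_3,m_4\}$. By Hall's theorem, the representatives exist unless the union of the three sets has only two elements. The complement of this union is $\{m_2,m_3,m_4,x\}\cap\{m_3,m_4,m_5,m_6\}$, which has four elements only in the stated case.
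\end{proof}

We call a block $[i,i+1]$ with $m_i\ne m_{i+4}$ a {\em pair}. After two consecutive pairs, the last color can be fixed in advance. This is what allows us to close a cycle.

\begin{prop}\label{p4}
Suppose that $m_i\ne m_{i+4}$ and $m_{i+2}\ne m_{i+6}$. There is a color $\alpha$, depending only on $m_i,\ldots,m_{i+6}$, such that for every $x\in L_{i-1}$ the block $[i,i+3]$ has a valid coloring with $c_{i+3}=\alpha$.
\end{prop}
\begin{proof}
Let $i=1$. If $m_1\notin\{m_2,m_3,m_4\}$, take $c_2=m_1$ and color the second pair in a fixed way. If $m_3\notin\{m_4,m_5,m_6\}$, take $\alpha=m_3$. So we may assume that $|L_1|\ge3$ and $|L_3|\ge3$. Choose $\alpha\in L_4$, outside $L_2$ if possible. If $|L_2\setminus\{\alpha\}|\ge2$, take $c_2\in L_2\setminus\{x,\alpha\}$ and apply Proposition~\ref{p23}(a) twice.

Otherwise $L_2=L_4$ and this set has two elements. Choose $c_3\in L_3\setminus L_2$. From $c_3\notin L_2$ we get $c_3=m_2$, and from $c_3\notin L_4$ we get $c_3=m_7$. Hence $c_3\notin L_1\cup L_5$. Now take $c_2\in L_2\setminus\{x\}$ and $c_1\in L_1\setminus\{x,c_2\}$. The coloring is valid because $c_2\ne x$ and $c_3\notin\{c_1,c_5\}$.
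\end{proof}

\begin{prop}\label{p5}
Let $n\ge9$. Fix all the colors $m_i$ except $m_0$, with $m_{-3}\ne m_1$ and $m_{-1}\ne m_3$, and fix $x\in L_{-4}$. The block $[-3,1]$ has a valid coloring for all values of $m_0$ but at most one. It has one whenever $m_0\notin\{m_3,m_4\}$.
\end{prop}
\begin{proof}
Split the block into $[-3,-2]$ and $[-1,1]$. By Proposition~\ref{p23}, this fails only if $\{m_0,c_{-2}\}=\{m_3,m_4\}$, which proves the last assertion.

If $\{m_{-2},x\}\ne\{m_1,m_2\}$, then the other splitting, into $[-3,-1]$ and $[0,1]$, succeeds for every $m_0\ne m_4$. So suppose that $\{m_{-2},x\}=\{m_1,m_2\}$, and use the first splitting. Since $m_1\in\{m_{-2},x\}$, the set $L_{-2}\setminus\{x\}$ has at least two elements. If $m_{-3}\in\{m_{-2},m_{-1},m_0\}$, each of them can serve as $c_{-2}$, and one of them succeeds. Otherwise we take $c_{-2}=m_{-3}$. Hence we fail only if $\{m_0,m_{-3}\}=\{m_3,m_4\}$, which holds for at most one value of $m_0$.
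\end{proof}

\subsection{Blocks at a chord}
When $i\in I$, we cannot require $m_i\ne m_{i+4}$. Special edges make up for this.

\begin{prop}\label{pch}
Suppose that $i\in I$ and $m_{i+1}\ne m_{i+5}$. There are colors $\gamma\in L_{i+2}$ and $s\in L_{i+3}\setminus\{\gamma\}$, independent of the input, with the following properties.
\begin{enumerate}
\item[(a)] For every input, $[i,i+2]$ has a valid coloring with $c_{i+2}=\gamma$. If $m_i=m_{i+2}$, this coloring does not depend on $u$.
\item[(b)] For every input with $u\in L_{i-2}$, $[i,i+3]$ has a valid coloring with $c_{i+2}=\gamma$ and $c_{i+3}=s$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $i=0$ and $t=m_0=m_4$. Then $L_0=L_1$, and $t\notin\{m_1,m_3\}$ by i). If $m_1\notin\{m_2,m_3\}$, put $\gamma=m_1$; this color belongs to $L_2$. Otherwise $L_2\subseteq L_0$, and we let $\gamma$ be any color of $L_2$. In both cases
\[R:=L_0\setminus\{\gamma\}=[6]\setminus\{t,m_2,m_3,\gamma\}.\]
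Choose any $s\in L_3\setminus\{\gamma\}$. We have to define $c_0$ and $c_1$.

\noindent\textbf{Case 1.} $|R\setminus\{x\}|\ge2$.

This holds in particular if $t=m_2$. Take $c_1\in R\setminus\{x,s\}$ and $c_0\in R\setminus\{x,c_1\}$.

In the remaining cases $t\ne m_2$ and $R=\{x,\delta\}$ for some color $\delta\ne x$.

\noindent\textbf{Case 2.} $u\ne\gamma$.

Take $(c_0,c_1)=(\delta,t)$. Since $\gamma\notin\{u,x,\delta\}$, the edge $e_1$ is special. Note that $t\notin\{x,\delta,\gamma,s\}$.

\noindent\textbf{Case 3.} $u=\gamma$.

For (a), and for (b) if $x\ne s$, take $(c_0,c_1)=(\delta,x)$. For (b) with $x=s$, the assumption $u\in L_{-2}$ gives $\gamma\ne m_1$. Thus $\gamma\in L_0$, and we take $(c_0,c_1)=(\gamma,\delta)$.
\medskip

In each case consecutive colors differ. The quadruple $(u,x,c_0,c_1)$ is not bicolored, since $c_1\ne x$ or $c_0\ne u$. In (a) we have $c_0\ne c_2$, which deals with the other two quadruples. In (b) we have $c_0\ne c_2$ or $c_1\ne x$, and always $c_1\ne c_3$, which deals with the other three.
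\end{proof}

\section{Coloring of cycles}
Let $C$ be a cycle of $F$ of length $n$, and let $\Gamma$ be a graph on $V(C)$. A coloring $m$ of the edges of $M$ meeting $C$ {\em respects} $\Gamma$ if $m_i\ne m_j$ whenever $v_iv_j\in E(\Gamma)$ and $v_i,v_j$ lie on different edges of $M$. It {\em extends} if it can be completed to an admissible coloring, possibly after recoloring chords of $C$. We say that $\Gamma$ {\em controls} $C$ if every coloring that respects $\Gamma$ extends.

For $S\subseteq V(C)$, put
\[\sigma_\Gamma(S)=3|S|-2|E(\Gamma[S])|.\]
For $n\ge6$ and a set $B$ of indices, no two of them consecutive, let $\Gamma_B$ be obtained from $C$ by adding an edge $v_iv_{i+4}$ for each $i\in B$. Its maximum degree is at most 4.

\begin{prop}\label{pdens}
Let $\sigma=\sigma_{\Gamma_B}$. Then $\sigma(V(C))=n-2|B|$, and $\sigma(S)\ge1$ for every nonempty proper subset $S$ of $V(C)$. If $n\ge9$ is odd, then every such subset satisfies $\sigma(S)\ge2$, and $\sigma(S)\ge3$ unless $|S|=n-1$.
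\end{prop}
\begin{proof}
The first assertion is clear. Split $S$ into maximal arcs of $C$. For an arc $A$, let $b(A)$ be the number of $i\in B$ with $v_i\in A$ and $v_{i+4}\in S$. Then
\[\sigma(S)=\sum_A\big(|A|+2-2b(A)\big).\]
As $b(A)\le\lceil|A|/2\rceil$, each term is at least 1, and at least 2 if $|A|$ is even. This proves the second assertion, and the third when $|S|=n-1$.

Now let $n\ge9$ be odd, and suppose that $|S|\le n-2$ and $\sigma(S)\le2$. Then $|S|\ge3$, and there are at most two arcs. Consider an arc $A=\{v_1,\ldots,v_\ell\}$ with $\ell\ge3$ that is followed by a gap of at least two vertices. The indices $\ell-3$ and $\ell-2$ are not counted i/n $b(A)$, so $b(A)\le(\ell-1)/2$ and the term of $A$ is at least 3. Hence there is no such arc.

It follows that there are exactly two arcs, both of odd size. As $n$ is odd, one of the two gaps has at least two vertices, and the arc before it is a single vertex. Reversing the direction of $C$ shows that the arc after it is a single vertex too. Thus $|S|=2$, a contradiction.
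\end{proof}

We call $C$ {\em ready} if it is controlled by a graph $\Gamma$ of maximum degree at most 4 such that $\sigma_\Gamma(S)>0$ for every nonempty $S\subseteq V(C)$. A {\em triple} of $C$ is a set of three consecutive indices in $I$.

\subsection{Ready cycles}

\begin{prop}\label{pshort}
If $n\le5$ and $C$ is not a chordless 4-cycle, then $C$ is ready.
\end{prop}
\begin{proof}
We show that $\Gamma=C$ controls $C$. Let $k$ be the number of colors among the $m_i$. If $n\le4$, then $k\le3$, and three unused colors suffice for $C$.

Let $n=5$. A proper coloring of $C$ with at least four colors is a star edge-coloring. The $6-k$ unused colors belong to all lists. At least $2k-5$ colors occur exactly once among the $m_i$, and such a color $m_i$ belongs to $L_{i+1}$. For $k=5,4,3$, put five, two or one of these colors, respectively, on the corresponding edges. Then color the other edges properly, using all the unused colors. For $k\le2$, use four unused colors.
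\end{proof}

\begin{prop}\label{pchord}
If $n\ge6$, $I\ne\emptyset$ and $C$ has no triple, then $C$ is ready.
\end{prop}
\begin{proof}
We regard $I$ as a periodic set of integers. We look for elements $j_0<j_1<\cdots<j_r=j_0+n$ of $I$ such that any two successive ones $j<j'$ satisfy
\begin{equation}\label{eseq}
j+1\notin I,\qquad j'\ge j+4,\qquad h\notin I\ \text{ whenever } j+3\le h\le j'-2 \text{ and } h\equiv j'\!\!\pmod 2.
\end{equation}

\noindent\textbf{Claim 1.} Such a sequence exists, unless $n$ is an odd multiple of 3 and $I$ contains a residue class modulo 3.

\noindent\textit{Proof.} If $n=8$, then $I+4=I$, and we take $j,j+4,j+8$ with $j\in I$ and $j+1\notin I$. Let $n\ne8$. Since $M$ is a matching, no two elements of $I$ differ by 4. Put
\[J=\{i\in I: i+1\notin I,\ i-2\notin I\}.\]
Distinct elements of $J$ differ by at least 3. Every $h\in I$ equals $k-1$, $k$ or $k+2$ for some $k\in J$. Indeed, if $h+1\in I$, then $h+1\in J$, as there is no triple. If $h+1\notin I$ and $h-2\in I$, then $h-2\in J$, as $h-1,h-4\notin I$. Otherwise $h\in J$.

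For $j'\in J$, let $j=\varphi(j')$ be the largest element of $J$ that is at most $j'-4$. Then (\ref{eseq}) holds. To see this, suppose that $h\in I$ violates it, and take $k\in J$ with $h\in\{k-1,k,k+2\}$. Then $j<k<j'$, so $k=j'-3$. By parity $h=j'-4$, which is impossible.

If some $j_0\in J$ has $j_0+3\notin J$, then iterating $\varphi$ from $j_0+n$ cannot jump over $j_0$, and so gives the sequence. Otherwise $J$ is a residue class modulo 3, $n$ is a multiple of 3, and $\varphi(j')=j'-6$. This gives the sequence when $n$ is even. \hfill$\square$
\medskip

\noindent\textbf{Case 1.} The sequence exists.

For successive terms $j<j'$, take the {\em chord block} $[j,j+2]$ if $j'-j$ is odd, and $[j,j+3]$ if it is even. Split the remaining edges before $e_{j'}$ into blocks $[h,h+1]$. Let $B$ consist of all these indices $h$ and of all the indices $j+1$. Then $B\cap I=\emptyset$ by (\ref{eseq}), no two indices of $B$ are consecutive, and $|B|<n/2$. By Proposition~\ref{pdens}, it suffices to show that $\Gamma_B$ controls $C$.

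Let $m$ respect $\Gamma_B$. Then the blocks $[h,h+1]$ are pairs, and Proposition~\ref{pch} applies to the chord blocks. Color the blocks in cyclic order, starting just after the chord block of $j_0$. The first block can be colored because Proposition~\ref{pch} fixes as much of its input as it needs: a chord block with three edges is followed by a pair, and a chord block with four edges has its last two colors fixed. Every chord block is preceded by a pair or by a chord block with four edges, so its input satisfies $u\in L_{j-2}$. Thus all the blocks can be colored, ending with that of $j_0$.

\noindent\textbf{Case 2.} $n=3N$ with $N$ odd, and $3k\in I$ for all $k$.

Let $t_k$ be the color of the chord $v_{3k}v_{3k+4}$, and let $q_k=m_{3k+2}$, with $k$ modulo $N$. Since $N$ is odd, we may assume that the edge of $M$ at $v_2$ is not a chord. Let $\Gamma$ be the star joining $v_2$ to $v_{-1}$, $v_5$ and $v_8$, the other vertices being isolated. Clearly $\sigma_\Gamma>0$ on nonempty sets.

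If $m$ respects $\Gamma$, then $q_0\notin\{q_{-1},q_1,q_2\}$. Recolor the chords $v_{3k}v_{3k+4}$ by first setting $t_0=q_0$, and then choosing the other $t_k$ greedily, so that
\[t_k\notin\{t_{k-1},t_{k+1},q_{k-1},q_{k+1},q_{k+2}\}\quad\text{for all }k.\]
Now i) holds, and $m_{3k+1}=t_{k-1}\ne q_{k+1}=m_{3k+5}$. Apply Proposition~\ref{pch}(a) to the blocks $[3k,3k+2]$ for $k=0,\ldots,N-1$ in turn. We can start, because $c_{-1}$ is fixed in advance and, as $m_0=m_2$, the first block does not depend on $c_{-2}$.
\end{proof}

\begin{prop}\label{p7}
If $n=7$, then $C$ is ready.
\end{prop}
\begin{proof}
Suppose first that $\{0,1,2\}\subseteq I$. Only the edge of $M$ at $v_3$ is not a chord, say $m_3=1$. Recolor the chords so that $(m_0,\ldots,m_6)=(2,1,3,1,2,1,3)$, and color $C$ with $4,5,6,5,4,5,6$. Thus the edgeless graph controls $C$.

By Proposition~\ref{pchord}, we may now assume that $I=\emptyset$. By Proposition~\ref{pdens}, it suffices to show that $\Gamma_B$ controls $C$ for $B=\{0,2,4\}$. So let $m$ satisfy i), $m_0\ne m_4$, $m_2\ne m_6$ and $m_4\ne m_1$. These conditions are invariant under the reflection $v_j\mapsto v_{1-j}$.

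Use Proposition~\ref{p4} on $[0,3]$ and Proposition~\ref{p23}(b) on $[4,6]$. This succeeds unless $m_6,m_0,m_1,m_2$ are distinct and $m_5\in\{m_1,m_2\}$. By reflection, we may also assume that $m_3\in\{m_6,m_0\}$. Name the colors so that $(m_6,m_0,m_1,m_2)=(1,2,3,4)$. Then $m_3\in\{1,2\}$, $m_5\in\{3,4\}$ and, by symmetry, $m_4\in\{1,5\}$. In particular, 6 belongs to all lists.

Suppose that $m_4=1$, or that $m_4=5$ and $m_3=1$. Put $c_2=c_6=6$, and give $e_0,e_1$ distinct colors other than 6 by Proposition~\ref{p23}(a). Put $c_3=5$ if $m_4=1$, and $c_3=2$ otherwise. Finally take $c_4\in\{3,4\}\setminus\{m_5\}$ and $c_5=5$. This is a proper coloring from the lists, and any four consecutive edges include an edge colored 6 whose color is not repeated two steps away.

The case $m_4=5$, $m_5=4$ follows by reflection. The only case left is $(m_0,\ldots,m_6)=(2,3,4,2,5,3,1)$, for which we take $(c_0,\ldots,c_6)=(1,6,1,4,6,4,5)$.
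\end{proof}

\subsection{The remaining cycles}
For the other cycles we use a graph that depends on the labeling. Being free to choose the labeling will be essential.

\begin{prop}\label{pother}
Suppose that $I=\emptyset$.
\begin{enumerate}
\item[(a)] If $n\ge6$ is even and $B=\{0,2,\ldots,n-2\}$, then $\Gamma_B$ controls $C$.
\item[(b)] Let $n\ge9$ be odd, let $B=\{2,4,\ldots,n-1\}$, and suppose that the edge of $M$ at $v_0$ is not a chord. Once the other edges of $M$ meeting $C$ are colored, there is at most one value of $m_0$ for which $m$ respects $\Gamma_B$ but does not extend. Moreover, $\Gamma_B+v_0v_3+v_0v_4$ controls $C$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The cycle splits into pairs. Apply Proposition~\ref{p4} to two consecutive ones, and color around $C$ starting just after them, with $x=\alpha$.

(b) The cycle splits into the block $[-3,1]$ and the pairs $[h,h+1]$ for $h=2,4,\ldots,n-5$. Apply Proposition~\ref{p4} to the last two pairs. Its color $\alpha$ depends only on $m_{-7},\ldots,m_{-1}$, and hence not on $m_0$. Color $[-3,1]$ by Proposition~\ref{p5} with $x=\alpha$, and continue around $C$.
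\end{proof}

In (a), the vertices of even index have degree 4 in $\Gamma_B$ and the others have degree 2. In (b), the degrees are
\begin{equation}\label{edeg}
2\text{ at }v_0,v_5,v_7,\ldots,v_{n-2};\qquad 3\text{ at }v_1,v_2,v_3,v_4;\qquad 4\text{ at }v_6,v_8,\ldots,v_{n-1}.
\end{equation}

\section{Coloring of graphs with a suitable 2-factor}

\begin{Theorem}\label{tfactor}
Let $G$ and $F$ be as in Section 1.1, and suppose that every 4-cycle of $F$ has a chord. If $G$ has no leaf, suppose also that at least five edges leave each odd cycle $C$ of $F$ for which $G-V(C)$ is connected. Then $\chi'_s(G)\le6$.
\end{Theorem}
\begin{proof}
The hypotheses depend only on the vertex sets of the cycles of $F$. Keeping these sets fixed, choose $F$ with as few triples as possible.
\medskip

\noindent\textbf{Claim 1.} No cycle of $F$ of length $n\ne7$ has a triple.

\noindent\textit{Proof.} Suppose that $\{0,1,2\}\subseteq I$. Then $n\ge8$. Replace the path $v_0v_1v_2v_3v_4v_5$ of the cycle by $v_0v_4v_3v_2v_1v_5$, and index the new cycle so that $v_0$ and $v_5$ keep their positions. The three chords now join the positions $(0,4)$, $(1,5)$ and $(3,6)$, and the edge of $M$ at $v_3$ has moved to position 2. No other edge of $M$ moves. Thus $2$ leaves $I$, the only index that can enter $I$ is $-2$, and $-1\notin I$. A new triple would therefore be $\{-4,-3,-2\}$. But $-4,0\in I$ forces $n=8$, and then position $-2=6$ is matched with position 3, so $-2\notin I$. The number of triples has decreased, a contradiction. \hfill$\square$
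\medskip

By Propositions~\ref{pshort}--\ref{p7}, every cycle that is not ready has $I=\emptyset$ and is either even of length at least 6 or odd of length at least 9.

We now remove the edges of $M$ one at a time, intending to color them in reverse order. During this process some cycles $C$ are {\em open}, which means that a graph $\Gamma(C)$ has been assigned to them. Ready cycles are open from the start, with a graph as in the definition. A cycle that is not open has lost none of its edges of $M$. To {\em open $C$ at $v$}, where the edge of $M$ at $v$ is not a chord, is to assign to $C$ the graph $\Gamma_B$ of Proposition~\ref{pother}, with $v=v_1$ if $C$ is even and $v=v_0$ if $C$ is odd. In both cases $v$ has degree 2 in $\Gamma(C)$. The edge of $M$ at $v$ is then removed at once.

For an open cycle $C$, let $S_C$ be the set of its vertices whose edge of $M$ has not been removed. For $v\in S_C$, let $d(v)$ be the degree of $v$ in $\Gamma(C)[S_C]$, and write $\sigma(C)=\sigma_{\Gamma(C)}(S_C)=\sum_{v\in S_C}(3-d(v))$. Apart from a possible first step described below, there are two kinds of steps:
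\begin{enumerate}
\item[(S1)] remove an edge $vw$ with both ends on open cycles and $d(v)+d(w)\le5$;
\item[(S2)] remove an edge $vw$ such that $v$ is on an open cycle, $d(v)\le2$, and the cycle of $w$ is not open; this cycle is opened at $w$.
\end{enumerate}

Suppose that all of $M$ gets removed, and color its edges in reverse order. To respect the graphs $\Gamma(C)$, an edge must avoid at most $d(v)$ colors at an end $v$ on a cycle that was already open when the edge was removed. At an end where a cycle was opened, it must avoid at most two colors. If that cycle is odd, all its other edges of $M$ are already colored, and we also avoid the exceptional color of Proposition~\ref{pother}(b). So opening a cycle costs at most three colors, and each step forbids at most five. The resulting coloring extends on every cycle, and Proposition~\ref{padm} concludes. It remains to show that the process can be started and completed.
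\medskip

\noindent\textbf{Claim 2.} Suppose that some cycle is open and some edge of $M$ remains, that the pendant edge (if any) has been removed, and that no step applies. Then some $S_C$ is nonempty, and $\sum_{C\text{ open}}\sigma(C)\le0$.

\noindent\textit{Proof.} If all cycles are open, the first assertion is clear. Otherwise, since $G$ is connected, some edge joins an open cycle to one that is not open, and this edge has not been removed. For the second assertion, group the terms $3-d(v)$ according to the edges of $M$. Each group has sum at most 0, since neither (S1) nor (S2) applies. \hfill$\square$
\medskip

A cycle that is ready or has been opened satisfies $\sigma(C)>0$ as long as $S_C\ne\emptyset$, by definition or by Proposition~\ref{pdens}. Hence, by Claim 2, the process runs to the end once it has been started with such cycles only. We consider four cases, each assuming that the earlier ones do not apply.
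\medskip

\noindent\textbf{Case 1.} $G$ has a leaf, or some cycle is ready.

If there is a pendant edge, remove it first, opening its cycle at its end if that cycle is not ready. This forbids at most four colors. Otherwise some cycle is open from the start, and no first step is needed.
\medskip

\noindent\textbf{Case 2.} $F$ has at least two cycles, one of which is even.

Take an edge $vw$ from an even cycle to another cycle, open these cycles at $v$ and $w$, and remove $vw$. This forbids at most $2+3$ colors.
\medskip

\noindent\textbf{Case 3.} $F$ is a single cycle $C$.

Its length $n=|V(G)|$ is even. Assign to it the graph $\Gamma_B$ of Proposition~\ref{pother}(a). If (S1) applies once, then $S_C$ becomes a proper subset and the process runs to the end. Otherwise, since $\sigma(C)=0$, every chord $vw$ has $d(v)+d(w)=6$, so it joins a vertex of even index to one of odd index. The simple graph $K$ obtained from $\Gamma_B$ by identifying the two ends of each chord is connected and has maximum degree at most 6. By Brooks' theorem~\cite{Br}, $K$ is 6-colorable, and we are done, unless $K=K_7$.

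If $K=K_7$, then $n=14$ and the 21 edges of $\Gamma_B$ give each edge of $K$ exactly once. Label the chord at $v_{2j}$ by $j\in\mathbb Z_7$. The edges $v_{2j}v_{2j+4}$ give the pairs of labels with difference $\pm2$, so the edges of $C$ give those with differences $\pm1$ and $\pm3$. If the chord at $v_{2j+1}$ has label $k$, then both $k-j$ and $k-j-1$ lie in $\{1,3,4,6\}$, so $k-j=4$. Hence the difference $\pm1$ never occurs, a contradiction.
\medskip

\noindent\textbf{Case 4.} All cycles of $F$ are odd, of length at least 9.

There are at least two cycles. Choose one, $C_0$, such that $G-V(C_0)$ is connected; a leaf of a spanning tree of $G/F$ will do. Let $n$ be its length. At least five edges leave $C_0$. Among their ends on $C_0$, some two are joined by an arc of odd length $\ell\ge5$. Indeed, fix one of the ends. If all the others are at distance 1 or 3 from it along $C_0$, then both its neighbors on $C_0$ are among them, and these are joined by an arc of length $n-2$.

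Label $C_0$ so that the two ends are $v_0$ and $v_\ell$, and let $\Gamma(C_0)=\Gamma_B+v_0v_3+v_0v_4$, which controls $C_0$ by Proposition~\ref{pother}(b). By (\ref{edeg}), $d(v_\ell)=2$, so we can start with (S2) at $v_\ell$. From then on $\sigma(C_0)\ge 2-4=-2$ by Proposition~\ref{pdens}. Suppose that at some time edges remain and no step applies.

Suppose first that $S_C=\emptyset$ for every open cycle $C\ne C_0$. Since $G-V(C_0)$ is connected, all cycles are then open, and only chords of $C_0$ remain. Hence $v_0\notin S_{C_0}$, the two extra edges of $\Gamma(C_0)$ play no role, and $\sigma(C_0)>0$. This contradicts Claim 2.

So some open cycle $C\ne C_0$ has $S_C\ne\emptyset$. Every such cycle has $\sigma(C)\ge2$. By Claim 2, there is exactly one, $\sigma(C)=2$, and every group in the proof of Claim 2 has sum 0. By Proposition~\ref{pdens}, $C$ has lost only the edge at which it was opened. We now use the labeling of $C$, in which this edge is at $v_0$. By (\ref{edeg}), the vertices of $S_C$ with $d=3$ are $v_{-1}$, $v_2$, $v_3$ and $v_4$.

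Replace $\Gamma(C)$ by its image under the reflection $v_j\mapsto v_{-j}$. This is another way of opening $C$ at $v_0$, and no other step has involved $C$, so the earlier steps remain correct. The new values of $d(v_{-1})$, $d(v_2)$ and $d(v_4)$ are the old values of $d(v_1)$, $d(v_{-2})$ and $d(v_{-4})$, all equal to 2. Let $v_{-1}w$ be the edge of $M$ at $v_{-1}$. If the cycle of $w$ is not open, then (S2) now applies. Otherwise we had $d(w)=3$ before the change. If $w$ is on $C_0$, then $d(w)$ is unchanged. If $w$ is on $C$, then $w\ne v_3$ because $I=\emptyset$, so now $d(w)=2$. In both cases (S1) applies. Thus the process can always be continued.
\end{proof}

\section{Coloring of subcubic graphs}
We use the following theorem of Kaiser and \v{S}krekovski~\cite{KS}: {\em every simple bridgeless cubic graph has a 2-factor that meets every minimal edge-cut of size 3 or 4.} In a connected graph, an edge-cut is minimal when both its sides are connected. We need a slight variant, which we derive for completeness.

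\begin{prop}\label{pks}
Let $H$ be a connected bridgeless cubic graph, possibly with parallel edges, and let $e=ab$ be an edge of $H$. Then $H$ has a 2-factor that contains $e$ and meets every minimal edge-cut of size 3 or 4.
\end{prop}
\begin{proof}
Take three copies of $H-e$, a new vertex $x$ adjacent to the three copies of $a$, and a new vertex $y$ adjacent to the three copies of $b$. Insert a diamond ($K_4$ minus an edge) into every edge. The resulting graph $H^*$ is simple, cubic and bridgeless, so it has a 2-factor as in the theorem. A 2-factor contains both or neither of the edges of a 2-edge-cut. Hence this one passes from $x$ to $y$ through some copy of $H-e$, where it induces a 2-factor of $H$ containing $e$. A minimal edge-cut of $H$ that misses this 2-factor does not contain $e$. It therefore yields a minimal edge-cut of $H^*$ of the same size that misses the 2-factor of $H^*$. So its size is not 3 or 4.
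\end{proof}

Let $\mathcal G$ consist of the connected bridgeless cubic graphs, together with the graphs obtained from them by subdividing one edge and attaching a leaf to the new vertex.

\begin{prop}\label{pG}
Every graph $G\in\mathcal G$ satisfies $\chi'_s(G)\le6$.
\end{prop}
\begin{proof}
Let $G$ be a counterexample of minimum order, and let $H$ be the bridgeless cubic graph from which it arises. Take a 2-factor of $H$ as in Proposition~\ref{pks}, containing the subdivided edge if there is one. Let $F$ be the corresponding subgraph of $G$. If $G=H$ and $C$ is an odd cycle of $F$ with $G-V(C)$ connected, then the edges leaving $C$ form a minimal cut of odd size, and this size is neither 1 nor 3. So, by Theorem~\ref{tfactor}, $F$ has a chordless 4-cycle $Q=w_1w_2w_3w_4$.

The cycle $Q$ does not pass through the subdivision vertex. Otherwise it would come from a triangle of $H$ left by three edges outside the 2-factor, and a 3-edge-cut of a bridgeless graph is minimal. Hence $Q$ is a cycle of $H$, and the four edges leaving it form a cut that is not minimal. As $H$ is bridgeless, $G-V(Q)$ has two components $A_1$ and $A_2$, each joined to $Q$ by two edges with distinct ends $a_k,a_k'\in A_k$. The graphs $A_k+a_ka_k'$ belong to $\mathcal G$ and are smaller than $G$. Take a star 6-edge-coloring of $A_k+a_ka_k'$ in which the new edge has color $k$, and give color $k$ to both edges between $A_k$ and $Q$.

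Label $Q$ so that $A_1$ is attached to $w_1$ and to one of $w_2,w_3$. Color $w_1w_2$, $w_2w_3$, $w_3w_4$, $w_4w_1$ with $3,4,3,5$. For each $k$, one of the two vertices of $Q$ attached to $A_k$, say the neighbor of $a_k$, has colors $\{3,5\}$ on $Q$, and the other has $\{3,4\}$. Let $X$ and $X'$ be the sets of the two colors at $a_k$ and at $a_k'$ inside $A_k$, and put $k'=3-k$. According to whether $|X\cap X'|$ is $2$, $1$ or $0$, permute the colors other than $k$ in $A_k$ so that $(X,X')$ becomes
\[(\{k',6\},\{k',6\}),\qquad(\{k',4\},\{k',5\})\qquad\text{or}\qquad(\{k',4\},\{5,6\}).\]

The coloring is proper, and each edge leaving $Q$ is adjacent to four edges of distinct colors. So such an edge can occur in a bicolored trail with four edges only as the first or last edge. The inner edges of the trail cannot lie in $Q$, since $Q$ is not bicolored and avoids the colors 1 and 2. Thus they lie in some $A_k$. The first and last edges have different colors, so at most one of them leaves $A_k$. The trail then gives a bicolored trail with four edges in $A_k+a_ka_k'$, which is impossible. Hence $G$ is not a counterexample.
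\end{proof}

\begin{Theorem}\label{main}
Every subcubic graph $G$, possibly with parallel edges, satisfies $\chi'_s(G)\le6$.
\end{Theorem}
\begin{proof}
We may assume that $G$ is connected and, after adding leaves, that all its degrees are 1 or 3. We use induction on the number of vertices of degree 3. If there is at most one, the result is trivial.

Suppose that $G$ has a bridge $vw$ with both ends of degree 3. Color each side together with the edge $vw$ by induction. Permute colors so that $vw$ has color 1 on both sides, the other edges at $v$ have colors $2,3$, and those at $w$ have colors $4,5$. No bicolored trail has $vw$ as an inner edge, so we obtain a star edge-coloring of $G$.

Otherwise, deleting the leaves gives a connected bridgeless graph $H$ whose degrees are 2 or 3. If at most one vertex of $H$ has degree 2, then $G\in\mathcal G$. If at least two do, take two copies of $H$ and join the two copies of each vertex of degree 2. This gives a connected bridgeless cubic graph containing $G$. In both cases Proposition~\ref{pG} applies.
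\end{proof}

Since $\chi'_s(K_{3,3})=6$~\cite{DMS}, the bound of Theorem~\ref{main} cannot be improved.

\section{Concluding remarks}
Our proof uses the fact that all edges draw on the same six colors, both in Section 2 and when colors are permuted in Section 5. It therefore leaves the first of the following questions open, as well as the other two.
\begin{itemize}
\item Does every subcubic graph have a star edge-coloring from arbitrary lists of size 6? This is asked in~\cite{DMS}.
\item Which subcubic graphs have star chromatic index exactly 6?
\item Is every subcubic graph of sufficiently large girth star 5-edge-colorable?
\end{itemize}

\end{document}
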